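# Approximating Multi-Objective ω-Regular Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Pareto frontier of a finite turn-based stochastic game with several ω-regular objectives can be computed to any precision. To our knowledge, this was previously known only for stopping games and for reachability objectives. For parity objectives our algorithm runs in exponential time and yields finite-memory strategies. The same time bound holds for expected mean-payoff objectives, and it remains valid when the transition probabilities depend on an environment hidden from the controller. The results follow from one decomposition, which applies to all bounded shift-invariant Borel payoffs. It reduces quantitative achievability to one-step expectation inequalities and almost-sure games with absorbing regions, and it is $\varepsilon$-complete on an explicit finite grid. As a further consequence, parity values of posterior-deterministic POMDPs can be approximated in exponential time.

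## 1 Introduction

Stochastic games model a controller that faces both an adversary and random disturbances. A specification usually has several parts: one temporal property should hold with probability at least $0.9$, say, and another with probability at least $0.6$. A single strategy must meet all the thresholds against every adversary. The threshold vectors for which this is possible form the *achievable set*, whose upper boundary is the Pareto frontier.

Without an adversary, the achievable set for ω-regular objectives is a computable polytope [15]. With an adversary, it need not be a polytope, and exact achievability by deterministic strategies is undecidable [12]. This makes approximation the natural goal. Approximation algorithms have been given for stopping games, in which every play ends almost surely [12, 13], for mean-payoff objectives under a connectivity assumption [5], and for reachability objectives in arbitrary games [2]. The general problem has, to our knowledge, remained open. Its difficulty is that the adversary can choose between prolonging the play forever and leaving through exits that favour different objectives.

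Our starting point is the work of Abate, Giacobbe, Ichtchenko and Roy on Markov chains [1]. They decompose a quantitative ω-regular property into a quantitative safety obligation and obligations of almost-sure termination into absorbing regions. Their regions are level sets of value functions. Completeness up to $\varepsilon$ comes from Lévy's 0-1 law: a run that stays in a suitable level set satisfies the property almost surely.

We carry this idea over to games with vector payoffs. For a vector $y$, our absorbing region consists of the positions at which $y$ is already known to be achievable. The controller must ensure, almost surely, that the play either terminates in this region or earns at least $y$ in every coordinate. The main work is to show that, while the known sets are far from the true ones, some obligation of this kind can be discharged and adds a new vector.

We make two contributions. The first is a sound and $\varepsilon$-complete decomposition for all bounded shift-invariant Borel payoffs (Theorems 3.2 and 3.8). The second is a set of approximation algorithms, obtained by combining the decomposition with known algorithms for almost-sure games (Section 4). These also cover ω-regular objectives for posterior-deterministic POMDPs, a direction raised in [16].

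## 2 Stochastic Games and Multi-Objective Achievability

We compare vectors coordinatewise and apply scalar functions to them coordinatewise. We write $\|\cdot\|$ for the Euclidean norm, $\mathbf 1$ for the all-ones vector, and $z^+=\max(z,0)$. For $J\subseteq[k]=\{1,\dots,k\}$, let $\mathcal D(J)$ be the set of probability vectors supported in $J$. Vectors indexed by $J$ are extended by zeros. A set $C\subseteq[0,1]^k$ is *downward closed* if $0\le y'\le y\in C$ implies $y'\in C$.

**Definition 2.1 (Game).** A game with $k$ environments consists of:

- a finite directed graph without dead ends, whose set $S$ of $N$ positions is partitioned into Max, Min and random positions;
- for each $i\in[k]$ and each random position $s$, a rational probability distribution $p_i(s,\cdot)$ on the successors of $s$;
- for each $i\in[k]$, a Borel payoff $f_i\colon S^\omega\to[0,1]$ that is *shift-invariant*, meaning that $f_i(s_0s_1\dots)=f_i(s_1s_2\dots)$.

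A history $h$ is a finite path, and $s_h$ is its last position. A strategy maps each history that ends in a position of its owner to a distribution on the successors. Strategies $\sigma$ of Max and $\tau$ of Min, an environment $i$ and a start position $s$ determine a measure $\mathsf P^{\sigma,\tau}_{i,s}$ with expectation $\mathsf E^{\sigma,\tau}_{i,s}$.

**Definition 2.2 (Achievable Set).**
$$A(s)=\{c\in[0,1]^k : \exists\sigma\ \forall i\ \forall\tau.\ \ \mathsf E^{\sigma,\tau}_{i,s}[f_i]\ge c_i\}.$$
Its closure is denoted by $\bar A(s)$.

Thus Max does not know the environment, whereas Min may. Ordinary multi-objective games are the case $p_1=\dots=p_k$. The set $A(s)$ is downward closed. It is also convex, since by Kuhn's theorem a private lottery between two strategies is equivalent to a single strategy, in all environments at once.

**Remark 2.3 (ω-Regular Objectives).** The indicator of a parity condition is shift-invariant. Arbitrary ω-regular objectives reduce to parity conditions by taking the product of the game with deterministic parity automata.

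**Example 2.4 (Two Doors).** At $s$, Min chooses between Max positions $u_1$ and $u_2$. At $u_j$, Max either returns to $s$ or moves to a random position $e_j$. There a fair coin leads to a sink $w_j$ or to a sink $\bot$. Objective $j$ holds if $w_j$ is reached, or if exactly one of $u_1,u_2$ is visited infinitely often.

By alternating between $u_1$ and $u_2$, Min ensures that $c_1+c_2\le\frac12$ for every $c\in A(s)$. Example 3.3 shows that this bound is tight. Set-valued value iteration, which intersects at Min positions and takes convex hulls at Max positions, does not find this set. Started from the almost-sure winning regions, it stays at $\{0\}$ in $s$. Started from above, it stays at $[0,1]^2$.

Fix a strategy $\sigma$, and let $\sigma_h$ be its continuation after $h$. The *guarantee* of $\sigma$ at $h$ is the vector
$$g_i(h)=\inf_\tau \mathsf E^{\sigma_h,\tau}_{i,s_h}[f_i],\qquad i\in[k].$$
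By definition, $g(h)\in A(s_h)$. The next lemma is the counterpart for games of the level-set argument in [1].

**Lemma 2.5 (Guarantees).** According as $s_h$ is a Max, Min or random position, $g_i(h)$ equals
$$\sum_t\sigma(h)(t)\,g_i(ht),\qquad \min_t g_i(ht),\qquad\text{or}\qquad \sum_t p_i(s_h,t)\,g_i(ht).$$
Moreover, let $H_n$ be the history after $n$ steps. For all $i$, $s$ and $\tau$, we have $f_i\ge\limsup_n g_i(H_n)$ almost surely under $\mathsf P^{\sigma,\tau}_{i,s}$.

*Proof.* The equations hold because $f_i$ is shift-invariant and Min can choose her continuation separately after each successor. Shift invariance also gives $\mathsf E^{\sigma,\tau}_{i,s}[f_i\mid H_n]\ge g_i(H_n)$. By Lévy's 0-1 law, the left-hand side converges almost surely to $f_i$. ∎

We use the following result about games with one environment.

**Theorem 2.6 (Gimbert and Horn [17]).** In a finite turn-based stochastic game with a shift-invariant Borel winning condition, both players have optimal strategies. In particular, Max wins almost surely from every position of value $1$.

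We also use a standard form of convex separation.

**Lemma 2.7 (Separation).** Let $C\subseteq[0,1]^k$ be nonempty, compact, convex and downward closed, and let $z\in\mathbb R^J$. If $b\cdot z\le\max_{y\in C}b\cdot y$ for all $b\in\mathcal D(J)$, then $z^+\in C$.

*Proof.* The vectors of $\mathbb R^J$ that are dominated by an element of $C$ form a closed convex set. A linear functional bounded above on this set has nonnegative coefficients, so none separates $z$ from it. Hence $z\le y$ for some $y\in C$, and then $z^+\le y$. ∎

## 3 Absorbing-Region Decomposition for Achievable Sets

We build inner approximations of the achievable sets by two rules. We prove soundness first, and then $\varepsilon$-completeness.

A random position $s$ is *$J$-informative* if $p_i(s,\cdot)\ne p_j(s,\cdot)$ for some $i,j\in J$. Ordinary multi-objective games have no informative positions.

**Definition 3.1 (Absorption Game).** Let $y\in[0,1]^k$ be nonzero, let $R=\operatorname{supp}y$, and let $T\subseteq S$. The one-environment game $\mathcal G(y,T)$ is defined as follows.

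- Positions in $T$ become winning sinks.
- The $R$-informative positions outside $T$ become losing sinks.
- Every other random position uses the distribution common to all $i\in R$.
- A play that reaches none of these sinks is winning if $f_i\ge y_i$ for all $i\in R$.

This winning condition is shift-invariant.

A *bound* $B$ assigns a downward closed polytope $B(s)\subseteq[0,1]^k$ containing $0$ to every position. A pair $(s,y)$ with $y\in[0,1]^k$ is *derivable* from $B$ if one of the following rules applies.

> **Expectation rule.** The position $s$ is random, and there are vectors $y^t\in B(t)$ such that $y_i\le\sum_t p_i(s,t)\,y^t_i$ for all $i$.
>
> **Absorption rule.** The vector $y$ is nonzero, and Max wins $\mathcal G(y,T)$ almost surely from $s$, where the *absorbing region* is $T=\{t:y\in B(t)\}$.

To *add* $(s,y)$ means to replace $B(s)$ by the convex hull of $B(s)$ and the box $[0,y]$.

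**Theorem 3.2 (Soundness).** If $B(s)\subseteq A(s)$ for all $s$, then this remains true after adding a derivable pair.

*Proof.* As $A(s)$ is convex and downward closed, it suffices to show $y\in A(s)$. For the expectation rule, Max plays a strategy achieving $y^t$ from each successor $t$.

For the absorption rule, Max follows his almost-surely winning strategy until the play enters $T$, and then switches to a strategy achieving $y$. Fix $i\in\operatorname{supp}y$ and a strategy of Min. Until it reaches a sink of $\mathcal G(y,T)$, the play in environment $i$ has the same law as in that game. Almost surely, then, either it enters $T$, after which the conditional expectation of $f_i$ is at least $y_i$, or it satisfies $f_i\ge y_i$. The other coordinates of $y$ are zero. ∎

**Example 3.3 (Two Doors, Continued).** Let $y=(\frac12,0)$. The absorption rule derives $(1,0)$ at $w_1$, and the expectation rule then derives $y$ at $e_1$. Now let Max move from $u_1$ to $e_1$ and from $u_2$ to $s$. Every play from $s$ either enters the absorbing region or cycles through $u_2$ alone. So the absorption rule derives $y$ at $s$. Symmetry and convexity give the whole triangle $c_1+c_2\le\frac12$.

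We now fix the precision. Let $\varepsilon\in(0,1)$. Let $q\in(0,1]$ be a lower bound on all nonzero numbers of the form $p_i(s,t)$ or $|p_i(s,t)-p_j(s,t)|$. Put
$$\rho=\frac{\varepsilon}{k+3},\qquad \delta=\frac{\rho^3q^2}{36},\qquad K=\frac{864\,k}{q\,\rho^5},\qquad \eta=\frac1{\lceil K^N/\delta\rceil}. \tag{1}$$
A *grid vector* is an element of $[0,1]^k$ whose coordinates are multiples of $\eta$. A bound is *saturated* if $y\in B(s)$ whenever $y$ is a grid vector and $(s,y)$ is derivable.

For the rest of this section, $B$ is saturated. We shall examine a direction in which the discrepancy between $A$ and $B$ is largest. Lemmas 3.4 and 3.5 isolate the positions at which this discrepancy is nearly attained. If it is large, Lemma 3.6 constructs a grid vector missing from $B$, and Lemma 3.7 shows that this vector is derivable.

To measure the discrepancy, define
$$\psi(x)=x-\rho x(1-x),\qquad \chi(x)=x-\rho x^2.$$
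Since $\rho\le\frac14$, both functions are strictly increasing on $[0,1]$, vanish at $0$, and lie between $x-\rho$ and $x$. The function $\psi$ is convex, and $\chi$ is concave and $1$-Lipschitz. For $b\in\mathcal D([k])$ let
$$\alpha(s,b)=\max_{c\in\bar A(s)}b\cdot\psi(c),\qquad \beta(s,b)=\max_{y\in B(s)}b\cdot\chi(y),$$
$$\pi(b)=\rho\big(\|b\|^2-|\operatorname{supp}b|\big),\qquad \Delta(s,b)=\alpha(s,b)-\beta(s,b)+\pi(b).$$
We have $-\rho k\le\pi\le0$. The function $\Delta$ is upper semicontinuous, so it attains a maximum $\Delta^*\le1$. From now on $(s^*,b)$ is a fixed maximiser, and
$$J=\operatorname{supp}b,\qquad d(s)=\Delta^*-\Delta(s,b)\ge0.$$

**Lemma 3.4 (One-Step Estimates).**

1. $b_i\ge\rho/3$ for all $i\in J$.
2. If $s$ is $J$-informative, then $d(s)\ge\delta-\eta$.
3. If $s$ is random and not $J$-informative, and $p_i(s,t)>0$ for $i\in J$, then $d(t)\le(d(s)+\eta)/q$.
4. If $t$ is a successor of a Max position $s$, then $\beta(t,b)\le\beta(s,b)+\eta$.

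*Proof.* Item 1 is clear if $|J|=1$. Otherwise, obtain $b'$ from $b$ by setting coordinate $i$ to zero and renormalising, so that $\|b-b'\|_1=2b_i$. Each of $\alpha(s^*,\cdot)$, $\beta(s^*,\cdot)$ and $\rho\|\cdot\|^2$ changes by at most $b_i$, while the support term increases by $\rho$. Maximality gives $\rho\le3b_i$.

For items 2 and 3, let $s$ be random. Put $P(t)=\sum_i b_ip_i(s,t)$. When $P(t)>0$, define the posterior $b^t$ by $b^t_i=b_ip_i(s,t)/P(t)$. The sums below range over these $t$. Lemma 2.5 and the convexity and monotonicity of $\psi$ give
$$\alpha(s,b)\le\sum_tP(t)\,\alpha(t,b^t).$$
Apply the expectation rule to vectors attaining $\beta(t,b^t)$, and round the result down to the grid. Saturation and the properties of $\chi$ give
$$\beta(s,b)\ge\sum_tP(t)\,\beta(t,b^t)-\eta.$$
Since $b=\sum_tP(t)b^t$ and $\operatorname{supp}b^t\subseteq J$, we also have
$$\pi(b)\le\sum_tP(t)\big(\pi(b^t)-\rho\|b^t-b\|^2\big).$$
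Together these yield
$$d(s)+\eta\ \ge\ \sum_tP(t)\big(\Delta^*-\Delta(t,b^t)\big)+\rho\sum_tP(t)\|b^t-b\|^2, \tag{2}$$
where every summand is nonnegative.

If $s$ is $J$-informative, there are $t$ and $i\in J$ with $P(t)>0$ and $|p_i(s,t)-P(t)|\ge q/2$. Then
$$\rho P(t)(b_i^t-b_i)^2=\rho\,b_i^2\,\frac{(p_i(s,t)-P(t))^2}{P(t)}\ge\frac{\rho^3q^2}{36}=\delta,$$
which proves item 2. Otherwise $b^t=b$ and $P(t)\ge q$ in every summand, and (2) proves item 3.

For item 4, take a vector attaining $\beta(t,b)$ and round it down to a grid vector $y\in B(t)$. Either $y=0$, or Max wins the absorption game for $y$ by moving to $t$. In both cases $y\in B(s)$. ∎

**Lemma 3.5 (Critical Region).** There is a number $\theta$ with $\eta\le\theta\le\delta/K$ such that the region $U=\{s:d(s)\le\theta\}$ has the following properties.

1. $s^*\in U$, and $d(t)>K\theta$ for all $t\notin U$.
2. $U$ contains no $J$-informative position. In the environments of $J$, a random move from $U$ stays in $U$.
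3. If $t\notin U$ is a successor of a Max position $s\in U$, then $\alpha(t,b)\le\alpha(s,b)-\theta$.

*Proof.* At most $N-1$ positions have $d(s)>0$. So one of the $N$ intervals $(K^j\eta,K^{j+1}\eta]$, for $0\le j<N$, contains no value of $d$. Let $\theta$ be its left endpoint. This gives item 1, and $\theta\le\delta/K$ follows from (1).

Item 2 follows from Lemma 3.4, because $\delta-\eta>\theta$ and $(\theta+\eta)/q\le K\theta$. For item 3, Lemma 3.4(4) gives
$$\alpha(t,b)-\alpha(s,b)=d(s)-d(t)+\beta(t,b)-\beta(s,b)\le\theta-K\theta+\eta\le-\theta.\qquad∎$$

Choose $s_0\in U$ maximising $\alpha(\cdot,b)$ over $U$, and write $\alpha^*=\alpha(s_0,b)$. Choose $c\in\bar A(s_0)$ with $b\cdot\psi(c)=\alpha^*$ and $c_i=0$ for $i\notin J$. Define
$$T_0=\{t\notin U: c\in\bar A(t)\}.$$

**Lemma 3.6 (A Missing Vector).** If $\Delta^*>2\rho$, there is a grid vector $y$ supported in $J$ such that:

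1. $y_i<c_i$ whenever $y_i>0$;
2. $y\notin B(s_0)$;
3. $y\in B(t)$ for all $t\in T_0$.

*Proof.* For $i\in J$ put
$$z_i=\psi(c_i)+\rho\big(2b_i-\|b\|^2-|J|\big)-\Delta^*.$$
We have $z_i\ge-\rho(k+1)-1\ge-2$. Since $2b_i-\|b\|^2\le1\le|J|$, we also have $z_i\le c_i-\Delta^*$. As $3\theta\le\rho$, it follows that
$$z_i+3\theta<c_i-\rho\le\chi(c_i).$$
We may therefore define $y_i$ by rounding $\chi^{-1}\big((z_i+3\theta)^+\big)$ down to a multiple of $\eta$. Item 1 is then immediate.

For item 2, note that $b\cdot z=\alpha^*+\pi(b)-\Delta^*$. Hence
$$\beta(s_0,b)=b\cdot z+d(s_0)\le b\cdot z+\theta<b\cdot z+3\theta-\eta\le b\cdot\chi(y).$$

For item 3, fix $t\in T_0$ and put $D(a)=\beta(t,a)-a\cdot z$ for $a\in\mathcal D(J)$. The set $\chi(B(t))$ is compact and downward closed, and it is convex because $\chi$ is concave. By Lemma 2.7, it suffices to show that $D(a)\ge3\theta$ for all $a\in\mathcal D(J)$.

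Since $c\in\bar A(t)$, we have $\alpha(t,a)\ge a\cdot\psi(c)$. Also $\pi(a)\ge\rho(\|a\|^2-|J|)$. Substituting these into $\beta=\alpha+\pi-\Delta$ gives
$$D(a)\ \ge\ \rho\|a-b\|^2+\Delta^*-\Delta(t,a)\ \ge\ \rho\|a-b\|^2. \tag{3}$$
In particular, $\kappa:=D(b)$ satisfies $K\theta<d(t)\le\kappa\le3$.

It remains to bound $D$ from below near $b$. Let $y^*\in B(t)$ attain $\beta(t,b)$, and put $w_i=\chi(y_i^*)-z_i-\kappa$ for $i\in J$. Then $b\cdot w=0$. For $y'\in B(t)$, let $u$ be the Euclidean distance between $y'$ and $y^*$ on the coordinates in $J$. First-order optimality of $y^*$ and Lemma 3.4(1) give
$$b\cdot\big(\chi(y')-\chi(y^*)\big)\le-\rho^2u^2/3.$$
Therefore
$$a\cdot\big(\chi(y')-\chi(y^*)\big)\le\|a-b\|\,u-\rho^2u^2/3\le\rho^{-2}\|a-b\|^2,$$
and so
$$\kappa+a\cdot w\ \le\ D(a)\ \le\ \kappa+a\cdot w+\rho^{-2}\|a-b\|^2. \tag{4}$$

Let $e_i$ be the unit vector of some $i\in J$. Take $a=(1-\lambda)b+\lambda e_i$, where $\lambda=\rho\sqrt{\kappa/2}\le1$. Then $\|a-b\|^2\le2\lambda^2$, and (3) and (4) give $0\le2\kappa+\lambda w_i$. Thus $w_i\ge-\sqrt{8\kappa}/\rho$ for all $i\in J$. Since $b\cdot w=0$ and $b_i\ge\rho/3$, we obtain $|w_i|\le3\sqrt{8\kappa}/\rho^2$. Hence
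$$\|w\|\le L:=\sqrt{72k\kappa}/\rho^2.$$

Now let $a\in\mathcal D(J)$ be arbitrary. If $\|a-b\|\le\kappa/(2L)$, then (4) gives $D(a)\ge\kappa+(a-b)\cdot w\ge\kappa/2\ge3\theta$. Otherwise (3) gives
$$D(a)\ge\frac{\rho\kappa^2}{4L^2}=\frac{\rho^5\kappa}{288k}\ge\frac{\rho^5K\theta}{288k}\ge3\theta.\qquad∎$$

The next proof follows the pattern of [1]. A level set of guarantees serves as an invariant, a nonnegative supermartingale bounds the probability of leaving it badly, and Lévy's law accounts for the plays that stay.

**Lemma 3.7 (Almost-Sure Absorption).** Let $y$ be as in Lemma 3.6, and let $T=\{t:y\in B(t)\}$. Then Max wins $\mathcal G(y,T)$ almost surely from $s_0$.

*Proof.* By Lemma 3.6, $y\ne0$ and $T_0\subseteq T$. Choose $r>0$ so small that:

- $c_i-r\ge y_i$ for all $i\in\operatorname{supp}y$;
- for every $t$, if $(c-r\mathbf 1)^+\in\bar A(t)$ then $c\in\bar A(t)$.

The second condition can be met because the finitely many sets $\bar A(t)$ are closed. Let $0<\xi<r$. Choose a strategy $\sigma$ in the original game whose guarantee satisfies $g(s_0)\ge c-\xi\mathbf 1$, and let $\tau$ be arbitrary. Define the invariant
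$$I=\{h: s_h\in U\text{ and }g_i(h)\ge c_i-r\text{ for all }i\in J\}.$$
It contains the initial history. By Lemma 3.5(2), the play stopped on leaving $I$ has the same law in all environments of $J$. We work under this law.

Consider
$$V(h)=\sum_{i\in J}b_i\,\psi'(c_i)\,\big(c_i-g_i(h)\big).$$
Since $0\le\psi'\le2$, we have $V(s_0)\le2\xi$. By Lemma 2.5, $V$ is a supermartingale up to the exit from $I$, and no move of Min increases it. Expanding the quadratic $\psi$ around $c$, and using $g(h)\in A(s_h)$, we get
$$
\begin{aligned}
V(h)&=\alpha^*-b\cdot\psi(g(h))+\rho\sum_{i\in J}b_i\big(g_i(h)-c_i\big)^2\\
&\ge\alpha^*-\alpha(s_h,b)+\frac{\rho^2}{3}\sum_{i\in J}\big(g_i(h)-c_i\big)^2.
\end{aligned}\tag{5}
$$
By the choice of $s_0$, it follows that $V(h)\ge0$ whenever $s_h\in U$.

Suppose the play leaves $I$ by a step from $h$ to $ht$. Random moves do not leave $U$, so there are three cases.

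1. *Min moves.* Then $g(ht)\ge g(h)$, so $t\notin U$ and $(c-r\mathbf 1)^+\in A(t)$. Hence $t\in T_0\subseteq T$.
2. *Max moves to $t\notin U$.* Then $V(ht)\ge\theta$, by (5) and Lemma 3.5(3).
3. *Max or chance moves to $t\in U$.* Then $g_i(ht)<c_i-r$ for some $i\in J$, so $V(ht)\ge\rho^2r^2/3$ by (5).

Stop $V$ at the exit, and reset it to $0$ in case 1. The result is a nonnegative supermartingale. Cases 2 and 3 therefore have total probability at most
$$2\xi/\min(\theta,\rho^2r^2/3). \tag{6}$$
On the event that the play stays in $I$ forever, Lemma 2.5 gives $f_i\ge c_i-r\ge y_i$ almost surely for all $i\in\operatorname{supp}y$.

Since $\operatorname{supp}y\subseteq J$, the region $U$ contains no losing sink of $\mathcal G(y,T)$. So $\sigma$, used in that game, loses with probability at most (6) against every $\tau$. Letting $\xi\to0$ shows that $s_0$ has value $1$, and Theorem 2.6 completes the proof. ∎

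**Theorem 3.8 ($\varepsilon$-Completeness).** If $B$ is saturated, then $(c-\varepsilon\mathbf 1)^+\in B(s)$ for every position $s$ and every $c\in\bar A(s)$.

*Proof.* If $\Delta^*>2\rho$, then Lemmas 3.6 and 3.7 give a grid vector $y\notin B(s_0)$ such that $(s_0,y)$ is derivable. This contradicts saturation, so $\Delta^*\le2\rho$. For all $c\in\bar A(s)$ and $a\in\mathcal D([k])$, we then have
$$a\cdot c\le\alpha(s,a)+\rho\le\beta(s,a)+(k+3)\rho\le\max_{y\in B(s)}a\cdot y+\varepsilon.$$
Apply Lemma 2.7 to $c-\varepsilon\mathbf 1$. ∎

## 4 Approximation Algorithms for ω-Regular and Mean-Payoff Objectives

Call $B$ an *$\varepsilon$-approximation* if, for every $s$, we have $B(s)\subseteq A(s)$ and $(c-\varepsilon\mathbf 1)^+\in B(s)$ for all $c\in\bar A(s)$. Section 3 turns any algorithm for the almost-sure absorption games into an approximation algorithm. All numbers in the input, including $\varepsilon$, are rationals written in binary.

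**Theorem 4.1 (Reduction to Almost-Sure Games).** Given an oracle for almost-sure winning in the games $\mathcal G(y,T)$, an $\varepsilon$-approximation can be computed in time polynomial in the input size and in $(2k/(q\varepsilon))^{kN}$.

*Proof.* Start from $B(s)=\{0\}$. While there is a derivable pair $(s,y)$ with a grid vector $y\notin B(s)$, add it. There are $N(1+1/\eta)^k$ candidate pairs, and each is added at most once. By (1), $1/\eta=(2k/(q\varepsilon))^{O(N)}$.

Represent $B(s)$ by the list of vectors added at $s$. Membership in $B(s)$ and the expectation rule are then linear programs, and the absorption rule is an oracle call. The final bound is an $\varepsilon$-approximation by Theorems 3.2 and 3.8. ∎

A *mean payoff* is a function $\liminf_n\frac1n\sum_{m<n}r_i(s_m)$, where $r_i\colon S\to[0,1]$ takes rational values.

**Theorem 4.2 (Parity and Mean-Payoff Games).** If all $f_i$ are indicators of parity conditions, or all are mean payoffs, then an $\varepsilon$-approximation can be computed in exponential time. In the parity case, each of its vectors is achieved by a finite-memory strategy with randomised memory updates.

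*Proof.* For parity conditions, $\mathcal G(y,T)$ is a stochastic Streett game with polynomially many pairs. Almost-sure winning in such games is in coNP, and finite memory suffices [8].

For mean payoffs, give the winning sinks reward $1$ and the losing sinks reward $0$ in every coordinate. The winning condition is then a conjunction of non-strict lower bounds on liminf averages. Almost-sure winning for this condition, with unrestricted strategies, is in coNP [9].

In both cases the oracle queries have polynomial size, so Theorem 4.1 gives the time bound. The claim about memory follows by induction on the additions. Indeed, the proof of Theorem 3.2 only concatenates finitely many strategies and takes finite lotteries between them. ∎

By Remark 2.3, achievable sets are therefore approximable for arbitrary ω-regular objectives. The result extends to positive Boolean combinations of thresholds, by the scalarisation of disjunctions used in [12].

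**Corollary 4.3 (Boolean Queries).** Consider a game with one transition function, ω-regular properties $\varphi_i$, rational thresholds $c_i\in[0,1]$, and nonempty index sets $C_1,\dots,C_m$. The following number can be computed to any precision:
$$\sup_\sigma\ \inf_\tau\ \min_{j\le m}\ \max_{i\in C_j}\ \big(\mathsf P^{\sigma,\tau}_s(\varphi_i)-c_i\big).$$

*Proof.* Assume that the $\varphi_i$ are parity conditions, and exchange the infimum with the minimum. For fixed $\sigma$, the vectors of probabilities that Min can produce form a convex set. The minimax theorem thus rewrites the term for $C_j$ as
$$\max_{\lambda^j\in\mathcal D(C_j)}\ \inf_\tau\ \sum_i\lambda^j_i\big(\mathsf P^{\sigma,\tau}_s(\varphi_i)-c_i\big).$$
Restricting each $\lambda^j$ to a finite rational $\varepsilon$-net in the $1$-norm changes this by at most $\varepsilon$. For each choice of $\lambda^1,\dots,\lambda^m$ from the nets, apply Theorem 4.1 to the payoffs $\sum_i\lambda_i^j\mathbf 1_{\varphi_i}$, and maximise $\min_j(y_j-\lambda^j\cdot c)$ over $y\in B(s)$. The absorption games have ω-regular winning conditions, so they are decidable [8]. ∎

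Without an adversary, the grid can be made independent of the number of positions.

**Theorem 4.4 (One Player).** For parity objectives in games without Min positions, an $\varepsilon$-approximation can be computed in time polynomial in the input size and in $(2k/(q\varepsilon))^k$.

*Proof.* Take $\eta=1/\lceil3/\delta\rceil$ and add a third rule, for each nonempty $J\subseteq[k]$. Max plays from $s$ and stops in finite expected time, no later than at the first $J$-informative position. On stopping at $t$, he collects a vector of $B(t)$. The rule derives every $y$ supported in $J$ that is dominated by the expected collected vector, under the law common to the environments of $J$. This rule is sound, and it can be checked by the usual linear program over expected edge frequencies [15]. Saturation under the three rules takes the stated time.

Define $\Delta$, $s^*$, $b$, $J$ and $d$ as in Section 3, but with $\psi$ and $\chi$ both the identity. The proof of Lemma 3.4 is unaffected. Let $Z$ be the maximum of $0$ and the numbers $\alpha(t,b)-\beta(t,b)$ over all $J$-informative $t$.

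Fix a strategy from $s^*$, with guarantee $g$. Let $X_n$ be the position after $n$ steps, or the first $J$-informative position if that comes earlier. On almost every play that avoids $J$-informative positions, the positions visited infinitely often form an end component [4]. Let $R\subseteq J$ be the set of objectives in $J$ that this play satisfies. Playing uniformly within the component satisfies all of $R$ almost surely. So the absorption rule puts the indicator vector of $R$ into $B(t)$ throughout the component, and $\sum_ib_if_i\le\beta(X_n,b)$ on this play for all large $n$.

If instead the play reaches a first $J$-informative position $t$, the $b$-weighted guarantee there is at most $\beta(t,b)+Z$. Fatou's lemma and the third rule now give
$$b\cdot g(s^*)\le\liminf_n\mathsf E[\beta(X_n,b)]+Z\le\beta(s^*,b)+\eta+Z.$$
Hence $\Delta^*\le\eta+Z+\pi(b)$. If $Z>0$, this says that $d(t)\le\eta$ for some $J$-informative $t$, contrary to Lemma 3.4(2). So $\Delta^*\le\eta\le2\rho$, and we conclude as in Theorem 3.8. ∎

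A POMDP is *posterior-deterministic* if the current state, the action and the next observation together determine the next state [16].

**Corollary 4.5 (Posterior-Deterministic POMDPs).** The value of a parity objective on the states of a posterior-deterministic POMDP can be approximated within $\varepsilon$ in exponential time. The priorities need not be observable.

*Proof.* Let $Q$ be the set of states and $\mu$ the initial distribution. Use one environment for each initial state $i\in Q$. A Max position records the last observation and a partial map $\phi\colon Q\rightharpoonup Q$. Here $\phi(i)$ is the current state if the initial state was $i$, and is undefined if the observations exclude $i$. Posterior determinism makes the update of $\phi$ a function of the action and the observation. The initial position $s$ carries the identity map.

After Max chooses an action, a random position draws the observation. In environment $i$ we use the probabilities and the priority of $\phi(i)$. Where $\phi(i)$ is undefined, we use a fixed observation and a fixed priority.

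Strategies of the two models correspond, so the value of the POMDP is $\max_{c\in\bar A(s)}\mu\cdot c$. The game has exponential size, while $k=|Q|$ and $\log(1/q)$ are polynomial. Apply Theorem 4.4. ∎

## 5 Related Work

Multi-objective ω-regular verification of MDPs reduces to linear programming [15]. For games, Chen et al. approximate Pareto frontiers under a stopping assumption [12], also for LTL objectives [13]. Brenguier and Forejt obtain exact decidability in restricted two-objective cases [7]. Basset, Kwiatkowska and Wiltsche treat expected mean payoffs in controllable multichain games [5]. Chatterjee and Doyen study the probability of a single event, namely that several mean payoffs meet their thresholds together [9]. This is the qualitative obligation used in Theorem 4.2.

The closest result is that of Ashok et al. [2], who approximate achievable sets for reachability objectives in arbitrary games. They make an upper value iteration converge by treating end components direction by direction. Our analysis of a single direction $b$ is related to theirs. It uses only inner approximations, covers all shift-invariant payoffs, and gives an explicit time bound.

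Multiple-environment MDPs were introduced by Raskin and Sankur [18]. Their parity values were approximated in doubly exponential space in [10]. Bordais and Raskin [6] improved this to exponential space for probabilities in binary, and also reduced a class of POMDPs to this model. The reduction in Corollary 4.5 is of the same kind. Fijalkow et al. [16] approximate reachability values of posterior-deterministic POMDPs in triply exponential time. Theorem 4.4 and Corollary 4.5 give exponential time for both models, and Theorem 4.2 allows an adversary in the first.

The division into almost-sure and quantitative obligations, and the use of level sets with Lévy's law for $\varepsilon$-completeness, are taken from [1]. There, absorbing regions are defined by return probabilities; here, by the vectors already secured. For a single parity objective, the passage from value classes to almost-sure games goes back to [11]. The use of the variance of posteriors in (2) follows Aumann and Maschler [3]. Examining a maximiser of a quadratically perturbed difference is familiar from comparison principles for viscosity solutions [14].

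## 6 Conclusion

Achievable sets of finite turn-based stochastic games with shift-invariant payoffs are generated, up to any $\varepsilon>0$, by one-step expectations and almost-sure absorption games on a finite grid. Pareto frontiers are consequently approximable for all ω-regular objectives, and in exponential time for parity and for mean-payoff objectives.

Our results concern approximation and do not decide exact achievability. We do not know whether exponential time is optimal. The argument also relies on the players moving in turn, and its extension to concurrent games is left open.
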